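# Clusters, towers and nested rings of bubbles for the planar Hénon and Lane–Emden problems in arbitrary domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gladiali and Yang constructed sign-changing clustered solutions of the planar Hénon problem with large exponent in domains with dihedral symmetry. We remove all symmetry assumptions when $\alpha$ is not an even integer. We also allow any number of nested rings and tower layers, and we determine the nodal set. For the Lane–Emden problem we obtain clusters and towers in every smooth bounded domain. In rotationally symmetric domains we reach the endpoint $k=3(2+\alpha)/2$, which includes the open Lane–Emden case $k=3$.

## 1. Introduction

Let $\Omega\subset\mathbb R^2=\mathbb C$ be a smooth bounded domain containing $0$. We study, as $p\to\infty$,
$$-\Delta u=|x|^\alpha|u|^{p-1}u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{1}$$
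Write the Green function as $G(x,y)=-\frac1{2\pi}\log|x-y|+H(x,y)$, and let $R(x)=-H(x,x)$ be the Robin function. A set or function is *$d$-symmetric* if it is invariant under rotation by $2\pi/d$. For $d=1$ this is no condition. A *$k$-cluster* consists of a positive bubble surrounded by $k$ negative bubbles that collapse onto it. Let $t_*\approx5.187$ be the root of $2(t-1)\log\frac{t-1}2=t+1$ in $(3,\infty)$.

### Known results

- Gladiali and Yang [GY] construct $k$-clusters for $\alpha>0$ and $3m<k<t_*m$, where $m=1+\alpha/2$. The domain must be $k$-symmetric and symmetric under a reflection. They ask whether these solutions exist without symmetry, whether their nodal line touches $\partial\Omega$, and whether towers exist in general domains.
- Battaglia, Ianni and Pistoia [BIP] had treated $\alpha=0$ and $k=4,5$ under the same symmetries. They conjecture that clusters exist in general domains, at a nondegenerate critical point of $R$.
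- Pistoia and Ricciardi [PR] construct towers of any height for $\alpha=0$ and $\Omega=-\Omega$, and make the analogous conjecture. Radial towers are analysed in [IS].
- Wang, Wei, Wu and Zhao [WWWZ, Theorem 1.11] show that for $\alpha=0$ a $k$-symmetric $k$-cluster requires $3\le k\le5$. They record the case $k=3$ as open.

### Chains

Fix $m>0$. An *$m$-chain* is a sequence of *layers* $(\gamma_j,h_j)$, $0\le j\le N$, with $(\gamma_0,h_0)=(m,1)$ and, for $j\ge1$, with $\gamma_j>m$ and
$$h_j\frac{\gamma_j+m}{\gamma_j-m}=h_{j-1}\frac{\gamma_{j-1}-m}{\gamma_{j-1}+m}+2\log\frac{\gamma_j-m}{\gamma_{j-1}+m}. \tag{2}$$
Each layer must be either a *band* ($h_j=1$) or a *ring* ($0<h_j<1$ and $\gamma_j\in\mathbb N$). Let $n$ be the number of rings. Put $\sigma_j=(-1)^j$ and
$$s_N=-\frac{h_N}{2(\gamma_N+m)},\quad s_j-s_{j-1}=\frac{h_{j-1}}{2(\gamma_{j-1}+m)}+\frac{h_j}{2(\gamma_j-m)},\quad A_j=e^{\frac{1-h_j}2-2ms_j}. \tag{3}$$

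Solutions $u_p$ of (1) *realize the chain around $q_p$* if the following hold as $p\to\infty$.

**(a)** $u_p$ has exactly $N+1$ nodal domains $\Omega_0\ni q_p,\Omega_1,\dots,\Omega_N$, with signs $\sigma_j$. They are separated by $N$ disjoint nested $C^1$ Jordan curves, which are star-shaped about $q_p$ and shrink to $q_p$.

**(b)** There are radii $r_j=e^{(s_j+o(1))p}$ at which the measure $p|x|^\alpha|u_p|^{p-1}dx$ behaves as follows.

- For a band, its density in the variable $y=(x-q_p)/r_j$ tends to $8\gamma_j^2|y|^{2\gamma_j-2}(1+|y|^{2\gamma_j})^{-2}$, locally uniformly in $y\ne0$.
- For a ring, there are $\gamma_j$ points $x_{jl}=q_p+r_je^{i\theta_j}(e^{2\pi il/\gamma_j}+o(1))$ and scales $\delta_{jl}=r_je^{-(1-h_j+o(1))p/4}$. Its density in $y=(x-x_{jl})/\delta_{jl}$ tends to $(1+|y|^2/8)^{-2}$, locally uniformly. The angle $\theta_j$ may depend on $p$.

In both cases $u_p\to\sigma_jA_j$ in these variables.

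**(c)** $p\int_{\Omega_j}|x|^\alpha|u_p|^{p-1}\to8\pi\gamma_j$ and $p\int_{\Omega_j}|x|^\alpha|u_p|^{p+1}\to8\pi\gamma_jA_j^2$. Moreover $pu_p-MG(\cdot,q_p)\to0$ in $C^1$ away from $q_p$, where $M=4\pi\sigma_N(\gamma_N+m)A_N$.

### New results

**Theorem 1.** *Let $\alpha>-2$ and $m=1+\alpha/2$, and let $\Omega$ be $d$-symmetric, $d\ge1$. Take an $m$-chain with $\gamma_j\in d\mathbb N$ for all rings and $\gamma_j\notin d\mathbb N$ for all bands. For all large $p$, problem (1) has at least $n+1$ distinct $d$-symmetric solutions realizing the chain around $0$. If $\Omega$ is also invariant under $x\mapsto\bar x$, one such solution is invariant too and has all $\theta_j=0$.*

For $N=1$ and $\gamma_1=k$, (2) gives $h_1=2\frac{k-m}{k+m}\log\frac{k-m}{2m}$. So $0<h_1<1$ exactly when $3m<k<t_*m$. The choice $d=k$ recovers the clusters of [GY] for every $\alpha>0$. Their constants are $A_k=A_0$, $\eta_{\infty,k}=A_1/A_0$, $b_k=-s_0$, $r_k=-s_1$ and $c_k=-s_1+\frac{1-h_1}{4k}$. The choice $d=1$ gives the following; the count of chains is in Lemma 4.

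**Corollary.** *Let $\alpha>0$, $\alpha\notin2\mathbb N$, and let $\Omega\ni0$ be any smooth bounded domain. For each integer $k\in(3m,t_*m)$ and large $p$ there are at least two $k$-clusters at the origin. Each has exactly two nodal domains, and its nodal line does not touch $\partial\Omega$. More generally, for each $N$ and large $p$, at least $\lfloor2+\alpha\rfloor^N$ different chains with $N$ nested rings are realized, each by at least $N+1$ solutions.*

Next let $\Omega^*=\Omega$ and $\Psi=R$ if $\alpha=0$. If $\alpha>0$, let $\Omega^*=\Omega\setminus\{0\}$ and $\Psi(q)=R(q)-\frac\alpha{4\pi}\log|q|$. In both cases $\Psi\to+\infty$ at $\partial\Omega^*$.

**Theorem 2.** *Let $\alpha\ge0$ and let $\Omega$ be arbitrary. Take a $1$-chain whose bands with $j\ge1$ have $\gamma_j\notin\mathbb N$. For all large $p$ it is realized*

1. *by at least $n+1$ solutions, around points $q_p$ with $\Psi(q_p)\to\min\Psi$;*
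2. *around points $q_p\to q^*$, for any given nondegenerate critical point $q^*$ of $\Psi$.*

By Lemma 4, towers (chains without rings) of every height satisfy this hypothesis. So towers exist in every domain for every $\alpha\ge0$. For $\alpha=0$, Theorem 2 proves the two conjectures of [BIP] and [PR] quoted above.

**Theorem 3.** *Let $\alpha>-2$, $m=1+\alpha/2$ and $k=3m\in\mathbb N$, and let $\Omega$ be $k$-symmetric. For all large $p$ there is a $k$-symmetric $k$-cluster. It satisfies (a)–(c) with $q_p=0$, $N=1$ and $(\gamma_1,h_1)=(k,0)$ regarded as a ring. Its radius satisfies*
$$r_1^k\asymp(\log p/p)^{1/\mu},$$
*where $\mu\in\{1,2\}$ is independent of $p$. For a centred disc, $\mu=2$.*

Together with [WWWZ], this shows that symmetric Lane–Emden $k$-clusters exist exactly for $k=3,4,5$.

Two cases are not settled here. For even $\alpha\ge2$, a $k$-cluster *at the origin* still needs $d$-symmetry for some $d\mid k$ with $d\nmid m$. The endpoint $k=3m$ is obtained only in $k$-symmetric domains.

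**Method.** We write (1) as a system for the sources of the individual bubbles, in the spirit of inner–outer gluing [DDMW] and of the weighted spaces of [BP]. This system converges in $C^1$ to a nondegenerate limit that does not involve $\Omega$. The rotation angles of the rings, and the centre in Theorem 2, are then found by variational reduction, as in [EMP]. For towers, (2) is the recursion of [IS]. General necessary relations of this kind for $\alpha=0$ appear in [WWWZ].

## 2. Preliminaries

If $\tilde u$ solves (1) on $\{x^d:x\in\Omega\}$ with $1+\tilde\alpha/2=m/d$, then $u(x)=d^{2/(p-1)}\tilde u(x^d)$ solves (1) on $\Omega$. Also, $(\gamma_j/d,h_j)$ is an $(m/d)$-chain with the same $A_j$ and with $s_j$ replaced by $ds_j$. So **it suffices to prove Theorem 1 for $d=1$, and Theorem 3 for $k=1$, $m=1/3$.**

**Lemma 4.** *Every $m$-chain can be extended by exactly one band, and by at least $\lfloor2m\rfloor$ different rings. The $1$-chain without rings has $4j+1<\gamma_j<4j+2$ for $j\ge1$.*

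*Proof.* With $x=\gamma_j-m$, (2) reads $h_j(1+2m/x)=2\log(x/b)$, where
$$b=(\gamma_{j-1}+m)\exp\Big(-\frac{h_{j-1}}2\,\frac{\gamma_{j-1}-m}{\gamma_{j-1}+m}\Big).$$
The inequality $\log z\ge1-1/z$ gives $b\ge2m$. As $x$ runs over $[b,\infty)$, $h_j$ increases from $0$ to $\infty$. At $x=b+2m$ we have $h_j<1$, because $2\log(1+z)-\frac z{1+z}\le2\log2-\frac12<1$ for $z=2m/b\le1$. This proves the first claim.

The second claim is known [IS]; here is a short proof. Put $L_j=\frac1{\gamma_j-1}+\frac1{\gamma_{j-1}+1}$. Then (2) says $L_j=\log\frac{\gamma_j-1}{\gamma_{j-1}+1}$, so $\gamma_j-\gamma_{j-1}=2+2\sinh(L_j)/L_j>4$. Hence $\gamma_j>4j+1$ and $L_j<1/(2j-1)$. Therefore $\gamma_j-4j-1\le\frac12\sum_i L_i^2<\pi^2/16$. ∎

Given (3), relation (2) is equivalent to
$$(\gamma_j-m)A_j=(\gamma_{j-1}+m)A_{j-1}. \tag{4}$$
Let $\ell^0$ be the continuous piecewise affine function with corners at the $s_j$, constant on $(-\infty,s_0]$, with $\ell^0(s_j)=\sigma_jh_jA_j$ and $\ell^0(0)=0$. By (3) and (4), its slope is $2\sigma_j(\gamma_j-m)A_j$ just left of $s_j$ and $-2\sigma_j(\gamma_j+m)A_j$ just right of $s_j$.

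On the nodal interval of $\ell^0$ containing $s_j$ we have $|\ell^0|\le A_j$. Hence $e^{2ms}|\ell^0(s)|$ strictly increases up to $s_j$ and then strictly decreases. Its maximum is $h_je^{(1-h_j)/2}$. Thus
$$e^{2ms}|\ell^0(s)|<1\quad\text{for }s\le0,\text{ except at the points }s_j\text{ of bands.} \tag{5}$$

**Bubbles.** Write $\langle y\rangle=1+|y|$. Let $U=-2\log(1+|y|^2/8)$, $Y_i=y_i/(8+|y|^2)$ and $E_p(w)=(1+w/p)_+^p\le e^w$. For fixed $\vartheta\in(0,1)$ and $L$, and for large $p$,
$$|E_p^{(i)}(w)-e^w|\le Cp^{-1}e^{(1-\vartheta)w}\qquad(w\le L,\ i=0,1,2). \tag{6}$$
For $w\ge-\sqrt p$ this is Taylor's formula. For $w<-\sqrt p$ both terms are at most $e^{(1-2/p)w}$.

Let $W_p$ be the radial solution of $-\Delta W_p=E_p(W_p)$ in $\mathbb R^2$ with $W_p(0)=0$. Then
$$e^{W_p}\le C\langle y\rangle^{-7/2},\qquad|W_p-U|\le\frac Cp\log(2+|y|),\qquad\int E_p(W_p)=8\pi+O(1/p). \tag{7}$$
Indeed, $-rW_p'$ is nondecreasing and converges locally to $4r^2/(8+r^2)$, which gives the first bound. By (6), $|E_p(W_p)-e^U|\le C\langle y\rangle^{-3}(p^{-1}+|W_p-U|)$. Insert this in
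$$(W_p-U)(r)=-\int_0^r\rho\log(r/\rho)\,(E_p(W_p)-e^U)\,d\rho$$
and apply Gronwall's lemma to $|W_p-U|/\log(2+r)$. The other two bounds follow.

Let $\mathcal C=\mathbb C/2\pi i\mathbb Z$, with its distance written $|\zeta-\zeta'|$.

**Lemma 5.** *Let $\gamma>0$. The solutions of $\Delta\phi+2\gamma^2\operatorname{sech}^2(\gamma\tau)\phi=0$ on $\mathcal C\ni\tau+i\theta$ with at most linear growth are spanned by $\tanh\gamma\tau$, by $1-\gamma\tau\tanh\gamma\tau$ and, if $\gamma\in\mathbb N$, by $\operatorname{sech}(\gamma\tau)e^{\pm i\gamma\theta}$. The solutions of $\Delta\phi+e^U\phi=0$ in $\mathbb R^2$ with at most logarithmic growth and $\phi(0)=0$ are spanned by $Y_1,Y_2$.*

*Proof.* Mode $0$ has the two stated solutions. Mode $l\ge1$ has the solution $e^{l\tau}(l-\gamma\tanh\gamma\tau)$, which grows exponentially at $+\infty$ unless $l=\gamma$. Every independent solution grows exponentially at $-\infty$. For the planar statement take $\gamma=1$ and $y=\sqrt8e^{\tau+i\theta}$. ∎

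## 3. The gluing system

We treat two cases together.

- **Case I** (Theorem 1 with $d=1$): $q\in Q=\{0\}$.
- **Case II** (Theorem 2): $m=1$, and $q$ ranges over a compact set $Q\subset\Omega^*$.

A dilation of $\Omega$ changes the amplitude of solutions by a factor $1+O(1/p)$. So we may assume that $\overline B(q,3)$ lies in $\Omega$, and in Case II in $\Omega^*$. From now on the constants of the chain carry a superscript $0$, and $k_j=\gamma_j^0$ for rings.

Put $v=p^{p/(p-1)}u$ and $g(v)=|v/p|^{p-1}v/p$. Then (1) becomes $-\Delta v=|x|^\alpha g(v)$. In the coordinate $x=q+e^\zeta$, with $t=\operatorname{Re}\zeta$, it reads
$$-\Delta_\zeta v=Kg(v),\qquad K(\zeta)=e^{2t}|q+e^\zeta|^\alpha\asymp e^{2mt}\quad(t\le\log2).$$

Each band is one *block*. Ring $j$ consists of $k_j$ blocks called *peaks*, one of which is *marked*. Block $a$ lies in layer $j=j(a)$ and has sign $\sigma_a=\sigma_j$. Block $0$ is the central band.

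**Parameters and unknowns.** The parameter is $\omega=((\theta_j),q)\in\mathbb T^n\times Q$, with one angle for each ring. The unknown $X$ consists of:

- a number $s_j$ for each layer and a number $A_a$ for each block;
- a point $\zeta_a\in\mathcal C$ for each unmarked peak (marked peaks have $\zeta_a=0$);
- multipliers $\lambda_a\in\{0\}\times\mathbb R$ for marked peaks and, in Case II, $\lambda_0\in\mathbb R^2$ (all other $\lambda_a$ are $0$);
- for each band, $\varphi_a\in C(\mathcal C)$ with finite norm $\sup e^{m|y_1|}|\varphi_a|$;
- for each peak, $\varphi_a\in C(\mathbb R^2)$ with finite norm $\sup\langle y\rangle^{5/2}|\varphi_a|$;
- $\varphi_*\in C(\{t\le\log2\})$ with finite norm $\sup\langle t\rangle^3|\varphi_*|$, and $\varphi_\infty\in C(\overline\Omega)$.

Fix an even smooth cutoff $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, and a small $\kappa>0$. For a band set
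$$\xi_a=ps_j,\quad\epsilon_a=1,\quad\varrho_a=\frac{|t-\xi_a|}{\kappa p},\quad Z_a(y)=\chi(y_1)(\cos y_2,\sin y_2).$$
For a peak set
$$\xi_a=ps_j+i\theta_j+\zeta_a,\quad\epsilon_a=(K(\xi_a)A_a^{p-1})^{-1/2},\quad\varrho_a=\frac{|\zeta-\xi_a|}\kappa,\quad Z_a(y)=\chi(|y|)\,y.$$
The *core* of $a$ is $\{\varrho_a\le4\}$. On it we use the variable $y$ given by $\zeta=\xi_a+\epsilon_ay$.

The base point $X^0$ has $s_j=s_j^0$, $A_a=A_j^0$, $\lambda_a=0$ and $\varphi_*=\varphi_\infty=0$. In ring $j$, its numbers $z_a=e^{\zeta_a}$ are the $k_j$-th roots of unity. Its remaining components are
$$\varphi_a^0=2(\gamma_j^0)^2\operatorname{sech}^2(\gamma_j^0(y_1-\tau_j))\ \text{ for bands},\qquad\varphi_a^0=c_0e^UY_1\ \text{ for peaks}.$$
Here $\tau_j>0$ is fixed by $\varphi_a^0(0)=m^2$, and $c_0$ by $\int Z_a(c_0Y_1-2my_1)=0$.

We let $X$ range over the ball $\mathcal B$ of radius $\delta$ about $X^0$, where $\delta$ is small depending on $\kappa$. For small $\kappa$, all cores lie in $\{t\le-\kappa p\}$, cores in different layers are at least $\kappa p$ apart, and cores in one ring are at least $\kappa$ apart.

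Define the partition of unity
$$\chi_a=\chi(\varrho_a),\qquad\chi_*=\chi(e^t)-\sum_a\chi_a,\qquad\chi_\infty=1-\chi(|x-q|).$$
The larger cutoffs $\tilde\chi_a=\chi(\varrho_a/2)$, $\tilde\chi_*=1-\sum_a\chi(2\varrho_a)$ and $\tilde\chi_\infty=1-\chi(2|x-q|)$ equal $1$ on the respective supports.

**The ansatz.** Let $f_a=\chi_a\varphi_a$ for bands and $f_a=\chi_a(E_p(W_p)+\epsilon_a\varphi_a)$ for peaks. Set
$$v=\sum_a\sigma_aA_a\int G(\cdot,q+e^{\xi_a+\epsilon_ay})f_a(y)\,dy+v_{\rm out},$$
$$v_{\rm out}=e^{-\sqrt p}\Big(\int G(\cdot,q+e^\zeta)\chi_*\varphi_*\,d\zeta+\int_\Omega G(\cdot,x)\chi_\infty\varphi_\infty\,dx\Big).$$
On the core of $a$ define
$$w_a(y)=\frac{\sigma_a}{A_a}\big(v(\xi_a+\epsilon_ay)-v(\xi_a)\big),\qquad K_a(y)=\frac{K(\xi_a+\epsilon_ay)}{K(\xi_a)}.$$
For peaks put also $\psi_a=(w_a-W_p)/\epsilon_a$.

**The equations.** For each band we require
$$\varphi_a=\tilde\chi_am^2K_aE_p(w_a)+\lambda_a\cdot Z_a,\qquad\frac1p\log\frac{K(\xi_a)A_a^{p-1}}{m^2}=0,\qquad\frac{\sigma_av(\xi_a)}p=A_a. \tag{8}$$
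In Case II we add $\int Z_0w_0=0$. For each peak we require
$$\varphi_a=\tilde\chi_a\frac{K_aE_p(w_a)-E_p(W_p)}{\epsilon_a}+\lambda_a\cdot Z_a,\qquad\int Z_a\psi_a=0,\qquad\frac{\sigma_av(\xi_a)}p=A_a. \tag{9}$$
Finally,
$$\varphi_*=e^{\sqrt p}\tilde\chi_*Kg(v),\qquad\varphi_\infty=e^{\sqrt p}\tilde\chi_\infty|x|^\alpha g(v). \tag{10}$$

Write the system as $\Phi_p(X,\omega)=0$, taking left sides minus right sides. There are as many scalar equations as scalar unknowns: $2$ per band, $3k_j$ per ring, and $2$ more in Case II. For fixed $p$ the map $\Phi_p$ is $C^1$, since a derivative in a position or scale falls on a smooth cutoff or on $G$, whose gradient is locally integrable.

## 4. The limit system

Let $M_a=\int\varphi_a$ for bands and $M_a=8\pi$ for peaks. Define the following functions of $X$:
$$\ell(s)=-\frac1{2\pi}\sum_b\sigma_bA_bM_b\max(s,s_{j(b)}),\qquad B_j=-\frac{\sigma_j}{2\pi}\sum_{j(b)<j}\sigma_bA_bM_b,\qquad\gamma_a=m+\frac{B_{j(a)}}{2A_a}.$$
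Thus $\ell'=\sigma_jB_j$ on $(s_{j-1},s_j)$. For a peak define $\beta_a\in\mathbb C=\mathbb R^2$ by
$$\overline{\beta_a}=2\gamma_a-2-4\sum_{b\ne a,\ j(b)=j(a)}\frac{A_b}{A_a}\,\frac{z_a}{z_a-z_b}.$$

We use the potentials
$$\Gamma\varphi(y)=-\frac1{2\pi}\int_{\mathcal C}\log\frac{|e^y-e^{y'}|}{|1-e^{y'}|}\varphi(y')\,dy',\qquad\mathcal N\varphi(y)=-\frac1{2\pi}\int_{\mathbb R^2}\log\frac{|y-y'|}{|y'|}\varphi(y')\,dy'.$$
Both vanish at $0$. For $\varphi$ of norm at most one in the respective space,
$$\Gamma\varphi=-\frac{(y_1)_+}{2\pi}\int\varphi+O(1),\quad\nabla\Gamma\varphi=O(1),\quad\nabla\mathcal N\varphi=O(\langle y\rangle^{-1}). \tag{11}$$
Put $w_a^\infty=\Gamma\varphi_a+2(\gamma_a-m)y_1$ for bands and $\psi_a^\infty=\mathcal N\varphi_a+\beta_a\cdot y-2my_1$ for peaks.

The limit system $\Phi_\infty(X)=0$ consists of $\varphi_*=\varphi_\infty=0$ and the following equations. For bands,
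$$\varphi_a=m^2e^{\Gamma\varphi_a+2\gamma_ay_1}+\lambda_a\cdot Z_a,\qquad2ms_j+\log A_a=0,\qquad\sigma_j\ell(s_j)=A_a, \tag{12}$$
together with $\int Z_0\Gamma\varphi_0=0$ in Case II. For peaks,
$$\varphi_a=e^U(\mathcal N\varphi_a+\beta_a\cdot y)+\lambda_a\cdot Z_a,\quad\int Z_a\psi_a^\infty=0,\quad\sigma_j\ell(s_j)+A_a(4ms_j+2\log A_a)=A_a. \tag{13}$$

The map $\Phi_\infty$ is smooth on $\mathcal B$ and independent of $\omega$. At $X^0$ we have $\ell=\ell^0$ and $\gamma_a=\gamma_j^0$. Also $\beta_a=0$ there, because $\sum_{b\ne a}z_a/(z_a-z_b)=(k_j-1)/2$ for roots of unity. Since $\mathcal N(e^UY_1)=Y_1$ and $\Gamma\varphi_a^0+2\gamma_j^0y_1=\log(\varphi_a^0/m^2)$, we get $\Phi_\infty(X^0)=0$.

**Proposition 6.** *If $\delta$ is small, then $\|\Phi_p-\Phi_\infty\|_{C^1(\mathcal B\times\mathbb T^n\times Q)}\le C/p$. Moreover, uniformly in $\Omega\setminus\{q\}$,*
$$v=p\,\ell(t/p)+4\sum_{\text{peaks}}\sigma_aA_a\log^+\frac1{\epsilon_a+|\zeta-\xi_a|}+O(1). \tag{14}$$

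*Proof.* Let $D$ denote the derivative in $(X,\omega)$. It is taken at fixed $y$ in (8) and (9), and at fixed $\zeta$ and $x$, respectively, in (10). We write
$$F=\mathcal O(\rho)\ \text{ if }\ |F|+|DF|\le C\rho,\qquad F=\mathcal O'(\rho)\ \text{ if }\ |F|+p^{-1}|DF|\le C\rho.$$
We have $D\xi_a=O(p)$, all cutoffs are $\mathcal O'(1)$, and $\xi_a-\xi_b=\mathcal O(1)$ within a ring. For peaks,
$$-\log\epsilon_a=p\big(ms_j+\tfrac12\log A_a\big)+\mathcal O(1). \tag{15}$$
The bracket equals $(1-h_j^0)/4>0$ at $X^0$. So $\epsilon_a$ is exponentially small, and $\epsilon_a=\mathcal O'(\epsilon_a)$.

*Step 1: sources and kernel.* For a peak write
$$f_a=E_p(W_p)+\epsilon_a(\varphi_a-\varphi_a^{\rm tail}),\qquad\varphi_a^{\rm tail}=(1-\chi_a)\big(\epsilon_a^{-1}E_p(W_p)+\varphi_a\big).$$
By (7), the tail is $\mathcal O'(|y|^{-5/2})$, and it is supported in $|y|\ge\kappa/\epsilon_a$. Therefore $\nabla\mathcal N\varphi_a^{\rm tail}=\mathcal O'(\epsilon_a^{3/2})$. Since $\mathcal N(E_p(W_p))=W_p$,
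$$\mathcal Nf_a=W_p+\epsilon_a\big(\mathcal N\varphi_a+\mathcal O'(\epsilon_a^{3/2}|y|)\big). \tag{16}$$
Also $f_a=\mathcal O'(\langle y\rangle^{-7/2})$, because $\epsilon_a\langle y\rangle\le C$ on the core.

For a band, $f_a-\varphi_a$ is exponentially small in $p$ in the norm with weight $e^{m|y_1|/2}$. For every block, $\int f_a=M_a+\mathcal O(1/p)$.

For $\zeta,\zeta'$ in cores,
$$G(q+e^\zeta,q+e^{\zeta'})=-\tfrac1{2\pi}\log|e^\zeta-e^{\zeta'}|+H(q,q)+O(e^{-\kappa p}). \tag{17}$$
If the layers differ, the logarithm equals $\max(t,t')+O(e^{-\kappa p})$. Both error bounds hold for all derivatives.

Within a ring, the first term of (17) is $-t'/2\pi+\Xi(\zeta-\zeta')$, where $\Xi(\zeta)=-\frac1{2\pi}\log|e^\zeta-1|$. The function $\Xi_0=\Xi+\frac1{2\pi}\log|\zeta|$ is smooth near $0$, and
$$8\pi\,y\cdot\nabla\Xi(\xi_a-\xi_b)=-4\operatorname{Re}\frac{z_ay}{z_a-z_b},\qquad8\pi\,y\cdot\nabla\Xi_0(0)=-2y_1. \tag{18}$$

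*Step 2: values.* For $q+e^\zeta\in\Omega$ and $t'\le\log2$, the kernel equals
$$-\tfrac1{2\pi}\max(t,t')+\tfrac1{2\pi}\log^+|\zeta-\zeta'|^{-1}+O(1),$$
and its first derivatives are $O(1+|\zeta-\zeta'|^{-1})$. Hence $v_{\rm out}=\mathcal O'(e^{-\sqrt p})$ and $\nabla_\zeta v_{\rm out}=O(e^{-\sqrt p})$. Integrating the kernel against the $f_a$ gives (14), since
$$\sup_y\int\Big|\log\frac{|y-y'|}{\langle y\rangle}\Big|\langle y'\rangle^{-7/2}dy'<\infty.$$

By Step 1, the potential of $f_b$ at $\xi_a$ equals $-\frac p{2\pi}M_b\max(s_{j(a)},s_{j(b)})+\mathcal O(1)$. When $b=a$ is a peak there is the additional term $-4\log\epsilon_a$. By (15), the last equations in (8) and (9) therefore differ from those in (12) and (13) by $\mathcal O(1/p)$. The same is immediate for the middle equation in (8).

*Step 3: increments.* We claim that on the core of $a$,
$$w_a=w_a^\infty+\mathcal O(\langle y\rangle/p)\quad\text{for bands}, \tag{19}$$
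$$\psi_a=\psi_a^\infty+\mathcal O(\langle y\rangle/p)+\mathcal O'(\epsilon_a\langle y\rangle^2)\quad\text{for peaks}. \tag{20}$$
The contributions to $w_a$ are as follows.

- Terms of the kernel that do not depend on $\zeta$ cancel. The exponentially small kernel errors give $\mathcal O'(e^{-\kappa p}\epsilon_a|y|)$.
- The layers below $j(a)$ give $\big(2(\gamma_a-m)+\mathcal O(1/p)\big)\epsilon_ay_1$.
- The function $v_{\rm out}(\xi_a+\cdot)$ is $\mathcal O'(e^{-\sqrt p})$ and is harmonic in the fixed disc of radius $\kappa$. It gives $\mathcal O'(e^{-\sqrt p}\epsilon_a|y|)$. For $\epsilon_a|y|\le\kappa/2$ this follows from interior estimates, and otherwise from Step 2.
- If $a$ is a band, its own source gives $\Gamma f_a$. This proves (19).
- If $a$ is a peak, another peak $b$ of its ring gives $A_b/A_a$ times
$$\int\big[\Xi(\xi_a-\xi_b+\epsilon_ay-\epsilon_by')-\Xi(\xi_a-\xi_b-\epsilon_by')\big]f_b(y')\,dy'.$$
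Since $f_b$ has a bounded first moment, Taylor's formula shows that this equals
$$\epsilon_a\Big[y\cdot\nabla\Xi(\xi_a-\xi_b)\int f_b+\mathcal O'(\epsilon_a|y|^2+\epsilon_b|y|)\Big].$$
The peak $a$ itself gives $\mathcal Nf_a$ plus the same expression with $\Xi_0$ in place of $\Xi$.

Now (16) and (18) prove (20). In particular the constraints involving $Z_a$ converge at the rate $\mathcal O(1/p)$.

*Step 4: the nonlinear terms.* On each core, $K_a=e^{\epsilon_a\eta_a}$ with $\eta_a=2my_1+\mathcal O(\langle y\rangle/p)$.

Consider a band. By (11), $w_a^\infty$ is bounded above; for $a=0$ note that $\gamma_0\equiv m$. For small $\delta$ and $\vartheta$,
$$2my_1+(1-\vartheta)w_a^\infty\le C-\tfrac32m|y_1|.$$
Since $\langle y\rangle/p$ is bounded on the core, (6) and (19) give
$$\tilde\chi_aK_aE_p(w_a)=e^{2my_1+w_a^\infty}+\mathcal O(p^{-1}e^{-m|y_1|}).$$
This holds on all of $\mathcal C$, because $\tilde\chi_a=1$ for $|y_1|\le2\kappa p$.

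For a peak, the quotient in (9) equals
$$\int_0^1e^{\varsigma\epsilon_a\eta_a}\big[\eta_aE_p(W_p+\varsigma\epsilon_a\psi_a)+\psi_aE_p'(W_p+\varsigma\epsilon_a\psi_a)\big]\,d\varsigma.$$
On the core, $\epsilon_a\langle y\rangle\le C(\epsilon_a\langle y\rangle)^{1/4}\le Cp^{-2}\langle y\rangle^{1/4}$. So (7) and (20) give two facts:

- $\epsilon_a\eta_a$, $\epsilon_a\psi_a$ and $W_p-U$ are bounded and are $\mathcal O(\langle y\rangle^{1/4}/p)$;
- $|\psi_a|\le C\langle y\rangle$ and $\psi_a-\psi_a^\infty=\mathcal O(\langle y\rangle^{5/4}/p)$.

By (6) with $\vartheta=1/16$, the quotient is
$$e^U(2my_1+\psi_a^\infty)+\mathcal O(p^{-1}\langle y\rangle^{-5/2}).$$
The cutoff causes an error of the same size, since $1-\tilde\chi_a=\mathcal O(\langle y\rangle^{1/4}/p)$ on $\mathbb R^2$.

*Step 5: the outer equations.* On $\operatorname{supp}\tilde\chi_*$, (14) gives $v/p=\ell^0(t/p)+O(\delta)+O(1/p)$. There $|t/p-s_j^0|\ge\kappa/4$ for every band. By (5), if $\delta$ is small, there is $\nu>0$ with $e^{2mt/p}|v/p|\le e^{-2\nu(1+|t|/p)}$. Hence
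$$K|v/p|^{p-1}\le Ce^{-\nu(p+|t|)}\quad\text{on }\operatorname{supp}\tilde\chi_*. \tag{21}$$
On $\operatorname{supp}\tilde\chi_\infty$ we have $|v|\le C$, so $|x|^\alpha|v/p|^{p-1}\le Ce^{-p}$.

Within distance $\kappa/4$ of these two sets, the sources have bounded density in $\zeta$. The kernel bounds of Step 2 therefore give $Dv=O(p^2)$ on both sets. So the right sides of (10) and their derivatives are exponentially small in their norms. ∎

## 5. Nondegeneracy

**Proposition 7.** *$D\Phi_\infty(X^0)$ is invertible.*

*Proof.* By (11) and the Arzelà–Ascoli theorem, the maps $\varphi\mapsto\varphi_a^0\Gamma\varphi$ and $\varphi\mapsto e^U\mathcal N\varphi$ are compact. So the operator is Fredholm of index $0$. Let $\dot X$ lie in its kernel, and let dots denote first variations. Clearly $\dot\varphi_*=\dot\varphi_\infty=0$.

*Bands.* The function $\phi=\Gamma\dot\varphi_a+2\dot\gamma_ay_1$ satisfies
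$$-\Delta\phi=\varphi_a^0\phi+\dot\lambda_a\cdot Z_a,\qquad\phi(0)=0.$$
For $a=0$ in Case II, testing with $\operatorname{sech}(y_1-\tau_0)e^{\pm iy_2}$ gives $\dot\lambda_0=0$. The constraint $\int Z_0\phi=0$ then removes the modes $\pm1$. For every other band $\gamma_j^0\notin\mathbb N$.

In all cases Lemma 5 gives $\phi=c\tanh\tau+c'(1-\tau\tanh\tau)$, where $\tau=\gamma_j^0(y_1-\tau_j)$. The slopes of this function at $\pm\infty$ are opposite. By (11) they are $2\dot\gamma_a-\dot M_a/2\pi$ and $2\dot\gamma_a$. Hence
$$\dot M_a=8\pi\dot\gamma_a.$$
If $\dot\gamma_a=0$, then $c'=0$. Then $c=0$ as well, because $\phi(0)=0$ and $\tau_j\ne0$, and so $\dot\varphi_a=0$.

*Rings.* The last equation in (13) reads $\sigma_j\ell(s_j)=A_a(1-4ms_j-2\log A_a)$. The $A_a$-derivative of the right side is $h_j^0-2\ne0$. So $\dot A_a$, and hence $\dot\gamma_a$, has the same value for all peaks of the ring. Call these values $\dot A_j$ and $\dot\gamma_j$.

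Green's identity and (11) give $\int\varphi Y_i=\int e^UY_i\,\mathcal N\varphi$. Testing the first equation of (13) with $Y_i$ therefore gives
$$\beta_a=-c_1\lambda_a,\qquad c_1=\frac{\int\chi(|y|)y_1Y_1}{\int e^Uy_1Y_1}>0, \tag{22}$$
and the same computation applies to the variations.

Put $S_a=\sum_{b\ne a}z_a/(z_a-z_b)$. Then $\overline{\dot\beta_a}=2\dot\gamma_j-4\dot S_a$, and $\sum_aS_a\equiv k_j(k_j-1)/2$. So $\sum_a\dot\beta_a=2k_j\dot\gamma_j$ is real. By (22) this sum is also purely imaginary. Thus $\dot\gamma_j=0$, the single multiplier of the ring has zero variation, and all $\dot\beta_a$ vanish. At the roots of unity,
$$0=\dot S_a=\sum_{b\ne a}\frac{\dot\zeta_a-\dot\zeta_b}{|z_a-z_b|^2}.$$
Multiplying by $\overline{\dot\zeta_a}$ and summing shows that all $\dot\zeta_a$ are equal. They vanish because the marked one does. Finally, Lemma 5 and $\int Z_a\mathcal N\dot\varphi_a=0$ give $\dot\varphi_a=0$.

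*Coupling of the layers.* Put $h_j=1-4ms_j-2\log A_j$. For bands $\dot h_j=0$ by (12), and for rings $\dot\gamma_j=0$. For every layer we have shown that
$$\sum_{j(a)=j}A_aM_a=8\pi\gamma_jA_j,\qquad\sigma_j\ell(s_j)=h_jA_j$$
hold to first order. Hence so do $B_j=2(\gamma_j-m)A_j$ and $B_{j+1}=2(\gamma_j+m)A_j$. Since $\ell$ has slopes $\sigma_jB_j$ and $\ell(0)=0$, relations (3) and (4) hold to first order. Therefore (2) does too.

Now $\dot\gamma_0=\dot h_0=0$. If $\dot\gamma_{j-1}=\dot h_{j-1}=0$, then (2) gives
$$\frac{\gamma_j+m}{\gamma_j-m}\,\dot h_j=\Big(\frac{2mh_j}{(\gamma_j-m)^2}+\frac2{\gamma_j-m}\Big)\dot\gamma_j.$$
One of $\dot h_j,\dot\gamma_j$ vanishes, so both do. By induction and (3), all $\dot s_j$ and $\dot A_j$ vanish. Thus $\dot X=0$. ∎

After decreasing $\delta$, the map $X\mapsto X-D\Phi_\infty(X^0)^{-1}\Phi_p(X,\omega)$ is a contraction of $\mathcal B$ for large $p$. So $\Phi_p(\cdot,\omega)$ has a unique zero $X_p(\omega)\in\mathcal B$. It is $C^1$ in $\omega$, and
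$$\|X_p-X^0\|+\|\partial_\omega X_p\|\le C/p. \tag{23}$$
Let $v=v_\omega$ be the corresponding function.

## 6. The shape of $v_\omega$

By (14), $\sigma_av>0$ on the core of $a$. By the last equations in (8) and (9), $1+w_a/p=\sigma_av/(pA_a)$. So, apart from its multiplier, the source of block $a$ in the variable $\zeta$ is exactly $\chi_aKg(v)$.

Summing over the partition of unity, the residual $\mathcal R=-\Delta v-|x|^\alpha g(v)$ satisfies
$$\int_\Omega\mathcal R\phi=\sum_a\sigma_aA_a\,\lambda_a\cdot L_a(\phi),\qquad L_a(\phi)=\epsilon_a\int Z_a(y)\,\phi(\xi_a+\epsilon_ay)\,dy. \tag{24}$$
Thus $u=p^{-p/(p-1)}v$ solves (1) when all multipliers vanish.

**Lemma 8.** *The functions $u=p^{-p/(p-1)}v_\omega$ satisfy (a)–(c), uniformly in $\omega$.*

*Proof.* We have $p|u|^{p-1}=|v/p|^{p-1}$. On a core, the density in $y$ of $p|x|^\alpha|u|^{p-1}dx$ is $m^2K_aE_p'(w_a)$ for a band and $K_aE_p'(w_a)$ for a peak. By Step 4 above and (23), it converges locally uniformly to $\varphi_a^0$ or $e^U$, under an integrable bound. Also $v/p$ is bounded and tends locally to $\sigma_jA_j^0$. By Step 5, the region outside the cores contributes $o(1)$ to the integrals. This gives (b) and, once (a) is known, the integrals in (c).

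The cores shrink to $q$, and $\sum_a\sigma_aA_aM_a=2\pi\sigma_NB_{N+1}\to M$. Hence $v-MG(\cdot,q)\to0$ in $C^1$ away from $q$.

It remains to prove (a). The function $p\ell(t/p)$ has exactly $N$ zeros in $t<0$. Its slopes at these zeros and at $t=0$ are bounded away from $0$. Each peak term in (14) has the sign of $\ell$ on its support. So for a large fixed $T$, the zeros of $v$ in $\{t\le-T\}$ lie in $N$ strips of bounded width, and $v$ changes sign across each strip.

The distance from these strips to the cores and to $\{t=0\}$ tends to infinity. Differentiating the kernel therefore gives $\partial_tv=\ell'(t/p)+o(1)\ne0$ on them. So the zero set in each strip is one $C^1$ graph over the angle. In $\{t\ge-T\}$, Hopf's lemma for $G$ and the $C^1$ convergence show that $v$ has the sign of $M$ inside $\Omega$. ∎

## 7. Proofs of Theorems 1 and 2

Define the reduced energy
$$F(\omega)=\int_\Omega\Big(\frac12|\nabla v_\omega|^2-\frac p{p+1}|x|^\alpha|v_\omega/p|^{p+1}\Big)dx.$$
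By construction, $\omega\mapsto v_\omega$ is $C^1$ in the supremum norm, provided that near $q$ we use coordinates centred at $q$. In Case II, (24) and elliptic regularity show that $\nabla v_\omega(x)$ is jointly continuous, so the same holds in fixed coordinates. By (24) again, $\omega\mapsto v_\omega\in H_0^1(\Omega)$ is $C^1$. Hence $F\in C^1$, and $\partial_\omega F=\int\mathcal R\,\partial_\omega v$, with the derivative taken at fixed $x$.

**Lemma 9.** *For large $p$, all multipliers vanish at every critical point of $F$. In Case II, uniformly in $\omega$,*
$$\nabla_qF=\tfrac12M^2\,\nabla\Psi(q)+o(1). \tag{25}$$

*Proof.* Let $\partial$ be the derivative in one component of $\omega$, at fixed $\zeta$. By (23), $\partial\xi_a$ and $\partial\log\epsilon_a$ are bounded. For each block carrying a multiplier, the constraints say that $\int Z_a\,v(\xi_a+\epsilon_ay)\,dy=0$ for all $\omega$. Differentiating gives
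$$L_a(\partial v)=-\sigma_aA_a\int Z_a\;\nabla w_a\cdot(\partial\xi_a+y\,\partial\epsilon_a)\,dy.$$
For peaks $w_a\to U$, while $w_0$ tends to $\Gamma\varphi_0^0$, a strictly decreasing function of $y_1$ alone. Integrating by parts to pass to the limit, we obtain
$$L_a(\partial v)=c_2\sigma_aA_a\,\partial\xi_a+o(1)\ \text{ for peaks},\qquad L_0(\partial v)=o(1)\ \text{ in Case II}, \tag{26}$$
where $c_2=-\int\chi(|y|)y_1\partial_1U>0$. For the marked peak of ring $j$, the second component of $\partial\xi_a$ is $\partial\theta_j$. In Case I the equations $\partial_{\theta_j}F=0$ thus form a homogeneous linear system for the multipliers, and its matrix tends to an invertible diagonal matrix.

In Case II, the $q_i$-derivative of $v$ at fixed $x$ is $\partial_{q_i}v-\partial_{x_i}v$. Let $\phi_i$ be this function multiplied by $e^{\xi_0}$. For peaks, $L_a(\phi_i)=O(e^{\xi_0-\operatorname{Re}\xi_a})=o(1)$. For the central band,
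$$L_0(\phi_i)=c_3e_i+o(1),\qquad c_3=-\pi A_0^0\int\chi(y_1)e^{-y_1}(\Gamma\varphi_0^0)'\,dy_1>0.$$
So the system $\partial_{\theta_j}F=0$, $e^{\xi_0}\partial_{q_i}F=0$ also has an invertible limit matrix. This proves the first claim.

By (23), (24) and (26), $\partial_{q_i}F=-\int\mathcal R\,\partial_{x_i}v+o(1)$. Integration by parts gives
$$-\int_\Omega\mathcal R\,\nabla v=\frac12\int_{\partial\Omega}|\nabla v|^2\,\mathbf n-\frac p{p+1}\int_\Omega\nabla(|x|^\alpha)\,|v/p|^{p+1},$$
where $\mathbf n$ is the outer normal. Hadamard's formula, applied to translations, gives $\int_{\partial\Omega}|\nabla_xG(x,q)|^2\mathbf n=\nabla R(q)$. So by Lemma 8 the boundary term is $\frac12M^2\nabla R(q)+o(1)$.

The last integral is $\alpha\nabla\log|q|\sum_j8\pi\gamma_j^0(A_j^0)^2+o(1)$. Since $4\gamma=(\gamma+1)^2-(\gamma-1)^2$, the sum telescopes by (4) to $M^2/8\pi$. This proves (25). ∎

**Existence in Theorems 1 and 2(1).** In Case II let $Q$ be a component of $\{\Psi\le c\}$, where $c>\min\Psi$ is a regular value. By (25), $\nabla F$ points strictly outward on the boundary of $\mathcal M=\mathbb T^n\times Q$. In Case I, $\mathcal M=\mathbb T^n$ has no boundary. In both cases a minimum point of $F$ is critical, and by Lemmas 8 and 9 it gives the required solution. In Case II we let $c\downarrow\min\Psi$ slowly as $p\to\infty$.

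**Multiplicity.** We first show that a solution almost determines its parameter. Suppose $v_\omega=v_{\omega'}$. For $j\ge1$, (3) gives $s_j^0-s_0^0>1/(4m)$, so $A_j^0<A_0^0$. Since $v(q')/p\to A_0^0$, (14) forces $|q-q'|\le e^{(s_0^0+o(1))p}$.

At the marked peak of ring $j$ for $\omega'$ we have $|v|/p\to A_j^0>|\ell^0(s_j^0)|$. By (14), this point is within $o(1)$, in the variable $\zeta$, of a peak for $\omega$. Hence $\theta_j-\theta_j'\in\frac{2\pi}{k_j}\mathbb Z+o(1)$.

Since $\operatorname{cat}\mathcal M\ge n+1$, Lusternik–Schnirelmann theory gives $n+1$ minimax critical values. If two of them coincide, the critical set is not contractible in $\mathcal M$.

Suppose the critical points gave at most $n$ solutions. By the above, the critical set would be covered by a bounded number of balls of radius $o(1)$. It would then be contractible in the connected manifold $\mathcal M$. So the $n+1$ critical values would be distinct, giving $n+1$ solutions with different energies. This is a contradiction.

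**Reflection.** In Case I, suppose $\Omega$ is invariant under conjugation, and take all $\theta_j=0$. Conjugation, combined with relabelling of the peaks, preserves (8)–(10), fixes $X^0$ and reverses the sign of each multiplier. By uniqueness of $X_p$, the multipliers vanish and $v(\bar x)=v(x)$. This completes the proof of Theorem 1.

**Theorem 2(2).** Split $q-q^*=q^++q^-$ along the positive and negative eigenspaces of $D^2\Psi(q^*)$. Let $Q=\{|q^+|\le r,\ |q^-|\le r\}$ with $r$ small. By (25), for large $p$,
$$q^+\cdot\nabla_qF>0\ \text{ where }|q^+|=r,\qquad q^-\cdot\nabla_qF<0\ \text{ where }|q^-|=r.$$
We use Ważewski's retract argument. Suppose $F$ has no critical point in $\mathbb T^n\times Q$, and take a smooth vector field uniformly close to $-\nabla F$. Along its orbits $F$ decreases at a uniform rate, so every orbit exits. It can exit only through $\{|q^-|=r\}$, and it does so transversally.

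If there is no negative eigenspace, this is already a contradiction. Otherwise the exit point depends continuously on the initial point. Starting from $\theta=0$, $q^+=0$, its $q^-$-component retracts the ball $\{|q^-|\le r\}$ onto its boundary, which is impossible. So $F$ has a critical point. Letting $r\to0$ slowly completes the proof. ∎

## 8. Proof of Theorem 3

By Section 2 we may take $m=1/3$ and $k=1$, in Case I. There is the central band $0$ and one peak $1$, with $s_0^0=-3/4$, $s_1^0=0$ and $A_0^0=A_1^0=\sqrt e$.

We make two changes to the system. The whole position $\xi=\xi_1$ is now the parameter, with
$$-2\log p\le\operatorname{Re}\xi\le-\tfrac14\log p.$$
We put $z=e^\xi$ and $s_1=\operatorname{Re}\xi/p$, so $s_1$ is no longer an unknown. In exchange, $\lambda_1$ ranges over all of $\mathbb R^2$.

**The limit system.** Inequality (5) still holds, $\epsilon_1$ is still exponentially small, and the two cores are still $\kappa p$ apart. The only change in the proof of Proposition 6 is in (17): an argument of $H$ lying in the peak core can no longer be replaced by $0$.

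These $H$-terms contribute $\mathcal O(1)$ to $v(\xi_a)$. Their contribution to $w_0$ is exponentially small, as before. On the peak core they are smooth kernels with bounded derivatives, so the Taylor expansion of Step 3 applies to them. Thus Proposition 6 holds with $\beta_1$ replaced by
$$\beta_1=(2\gamma_1-2)e_1+\nabla_\zeta\Big[8\pi H(e^\zeta,z)-\frac{A_0M_0}{A_1}H(e^\zeta,0)\Big]_{\zeta=\xi}. \tag{27}$$
The new term is smooth in $z$ and vanishes at $z=0$. So the limit map $\Phi_\infty(X;s_1,z)$ is smooth near $(X^0;0,0)$, and it vanishes at that point.

The equation for $\varphi_0$ is decoupled and, by Section 5, nondegenerate. It gives $M_0=8\pi m$. After eliminating $s_0$, the value equations become
$$A_0(1-2\log A_0)=4A_1s_1,\qquad A_1(1-4ms_1-2\log A_1)=4(mA_0-A_1)s_1.$$
At $s_1=0$ they have the nondegenerate solution $A_0=A_1=\sqrt e$. Next, (22) determines $\lambda_1$, and Lemma 5 determines $\varphi_1$. So the linearization is injective, hence invertible.

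As in Section 5 we obtain a $C^1$ family $X_p(\xi)$, which lies within $O(1/p)$ of the zero of $\Phi_\infty(\cdot\,;s_1,z)$. Section 6 applies unchanged. Indeed $p\ell(s_1)\to-\infty$, so $v<0$ on the peak core, and the zero of $p\ell(t/p)$ lies at $t=(3+o(1))\operatorname{Re}\xi$.

**The reduced equation.** The value equations give
$$2\log A_0=1-4s_1+O(s_1^2),\qquad2\log A_1=1+\tfrac43s_1+O(s_1^2).$$
Therefore
$$2\gamma_1-2=\tfrac43(A_0/A_1-1)=-\tfrac{32}9s_1+O(s_1^2).$$
Put $P(z)=4\pi R(z)+\frac{8\pi}3H(z,0)$. Since $s_1^2+|s_1z|=O(1/p)$, (22) and (27) yield
$$c_1\lambda_1=\nabla_\xi\Big[P(e^\xi)+\frac{16}{9p}(\operatorname{Re}\xi)^2\Big]+O(1/p). \tag{28}$$
By (24) and the computation giving (26), $\nabla_\xi F=(e\,c_2\,\mathrm{Id}+o(1))\lambda_1$. It remains to find a critical point of $F$.

By the classical identity in [S], $\Delta R$ is twice the Bergman kernel on the diagonal. Hence $\Delta P(0)>0$. Let $\mu=1$ if $\nabla P(0)\ne0$, and $\mu=2$ otherwise. Then, in the $C^1$ sense,
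$$P(e^{t+i\theta})=P(0)+e^{\mu t}\Pi(\theta)+O(e^{(\mu+1)t}),\qquad\Pi(\theta)=a_0+a_1\cos\mu(\theta-\theta_*),$$
with $a_0,a_1\ge0$ and $a_0+a_1>0$.

Let $t_p<0$ solve $e^{\mu t_p}=\frac{32}{9p}|t_p|$. Then $e^{\mu t_p}\asymp\log p/p$, so $t_p$ lies well inside the parameter range, and the error in (28) is $o(e^{\mu t_p})$. Write $\xi=t_p+\tau+i\theta$. Locally uniformly in $(\tau,\theta)$,
$$e^{-\mu t_p}\nabla F\longrightarrow C\,\nabla\big(e^{\mu\tau}\Pi(\theta)-\tau\big),\qquad C>0.$$

If $a_1>0$, the limit field has a nondegenerate zero at $\theta=\theta_*$, $\mu e^{\mu\tau}(a_0+a_1)=1$. By Brouwer degree, $\nabla F$ has a zero nearby.

If $a_1=0$, then $\pm\partial_\tau F>0$ at $\tau=\pm L$ for a large fixed $L$. So $F$ has an interior minimum on $[-L,L]\times S^1$.

In both cases $\lambda_1=0$ at some point with $|z|\asymp(\log p/p)^{1/\mu}$. Pulling back by $x\mapsto x^k$ proves Theorem 3. For a centred disc $P$ is radial, so $\mu=2$. ∎

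## References

[BIP] L. Battaglia, I. Ianni, A. Pistoia, *New solutions for the Lane–Emden problem in planar domains*, J. Funct. Anal. (2025); arXiv:2407.15742.

[BP] S. Baraket, F. Pacard, *Construction of singular limits for a semilinear elliptic equation in dimension 2*, Calc. Var. Partial Differential Equations 6 (1998).

[DDMW] J. Dávila, M. del Pino, M. Musso, J. Wei, *Gluing methods for vortex dynamics in Euler flows*, Arch. Ration. Mech. Anal. 235 (2020).

[EMP] P. Esposito, M. Musso, A. Pistoia, *Concentrating solutions for a planar elliptic problem involving nonlinearities with large exponent*, J. Differential Equations 227 (2006).

[GY] F. Gladiali, P. Yang, *New sign-changing solutions to the Hénon problem in dimension 2*, arXiv:2608.15638.

[IS] I. Ianni, A. Saldaña, *Sharp asymptotic behavior of radial solutions of some planar semilinear elliptic problems*, J. Differential Equations 304 (2021).

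[PR] A. Pistoia, T. Ricciardi, *New sign-changing solutions for the 2D Lane–Emden problem with large exponents*, arXiv:2312.07164.

[S] N. Suita, *Capacities and kernels on Riemann surfaces*, Arch. Rational Mech. Anal. 46 (1972).

[WWWZ] K. Wang, J. Wei, K. Wu, H. Zhao, *On bubble tree convergence in the two-dimensional Lane–Emden problem*, arXiv:2612.16443.
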